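\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Relative minors and Taylor varieties]{Relative minors, Taylor varieties, and clones with finitely many extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minors of a function relative to a clone are obtained by substituting operations of the clone for its variables. For every clone on a finite set and every field, we determine whether the linear classes of functions closed under relative minors form a lattice of finite length. It follows that a variety is locally finite and has a Taylor term if and only if all finitely generated rational representations of its algebraic theory have finite length. We also obtain a trichotomy for the number of clonoids that covers all pairs of locally finite varieties, and we characterize the Mal'cev clones with constants that are contained in only finitely many clones.
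\end{abstract}

\maketitle

\section{Introduction}

Let $\cl C$ be a clone on a finite set $A$. A \emph{$\cl C$-minor} of a function $f$ is obtained by substituting operations from $\cl C$ into $f$. Being $\cl C$-minors of each other is a relative version of Green's relation $\mathcal R$, and Lehtonen and Szendrei~\cite{LS} asked when it has finitely many classes on the operations on $A$. They settled this for maximal clones and their pairwise intersections, and for clones determined by equivalence relations, permutations and subsets.

Later work has concentrated on the two-sided problem, where operations may also be applied to the values of $f$. A \emph{clonoid} from an algebra $\al A$ to an algebra $\al B$ is a class of finitary functions from $A$ to $B$ that is closed under minors relative to the clone of $\al A$ and under the operations of $\al B$ (see~\cite{AM,FKR}). Thus $\cl C$ has finitely many relative $\mathcal R$-classes exactly when there are finitely many clonoids from $(A;\cl C)$ to the bare set $A$.

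For finite algebras, the number of clonoids is finite if $\al B$ has a near unanimity term, and at most countable if $\al B$ has a cube term~\cite{AM,Sparks}. It is known for all pairs of two-element algebras~\cite{Lehtonen}. For modules, Mayr and Wynne~\cite{MW} showed that finiteness forces coprime orders, and proved the converse for distributive $\al A$. Fioravanti, Kompatscher and Rossi~\cite{FKR} proved the converse when $\al A$ is a vector space, and conjectured it for all modules.

If the target is a field $K$, regarded as a vector space over itself, then clonoids are dual to subfunctors of $n\mapsto K[A^n]$. In this form the problem occurs in representation theory. Finite length is known for vector spaces~\cite{Kuhn} and modules~\cite[Section~11]{DTV} of order invertible in $K$, for free semilattices with zero~\cite{BT}, and, if $K$ is infinite, for free semimodules over finite idempotent semirings~\cite{Gitlin}. We consider arbitrary sources.

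\begin{question}
For which finite algebras $\al A$ does the lattice of clonoids from $\al A$ to a given field have finite length? When is the lattice of clonoids from $\al A$ to a finite algebra $\al B$ finite?
\end{question}

The answers are expressed in tame congruence theory. Let $\chi(\al A)$ be the set of all $p$, prime or zero, such that some subalgebra of $\al A$ has a prime quotient that is either of type $\mathbf 1$, or of type $\mathbf 2$ and characteristic $p$. Our main result (Theorem~\ref{thm-linear}) is that, for every finite algebra $\al A$,
\[
\text{the lattice of clonoids from $\al A$ to $K$ has finite length}
\iff \chr K\notin\chi(\al A).
\]
This yields a characterization of Taylor varieties by linear representations. All finitely generated representations over $\mathbb Q$ of the algebraic theory of a variety have finite length if and only if the variety is locally finite and has a Taylor term. Finite length over all fields characterizes the locally finite congruence meet-semidistributive varieties (Theorem~\ref{thm-taylor}).

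Call $\al A$ and $\al B$ \emph{coprime} if $\chi(\al A)\cap\chi(\al B)=\emptyset$. We show that coprimality is always necessary for the number of clonoids to be finite (Theorem~\ref{thm-nec}), and is sufficient if $\al B$ has a cube term (Theorem~\ref{thm-cube}). The conjecture of~\cite{FKR} is a special case, whose linear part is already contained in~\cite{DTV}. For varieties we obtain the complete answer in Table~\ref{table} (Theorem~\ref{thm-tri}). We do not classify individual pairs whose target has no cube term, which is the setting of~\cite{LS}. Example~\ref{ex} shows that these behave differently; with Corollary~\ref{cor-nu} it answers three questions of Sparks~\cite{Sparks}.

\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
source $\cl V$, target $\cl W$ & clonoids between finite members\\
\hline
$\cl W$ has a cube term, coprime & always finitely many\\
$\cl W$ has a cube term, not coprime & at most $\aleph_0$, and $\aleph_0$ occurs\\
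$\cl W$ has no cube term & $2^{\aleph_0}$ occurs\\
\hline
\end{tabular}
\medskip
\caption{Nontrivial locally finite varieties $\cl V$ and $\cl W$.}
\label{table}
\end{table}

In~\cite{LS}, having finitely many relative $\mathcal R$-classes is contrasted with the more familiar largeness of lying near the top of the clone lattice. Our method also applies to the latter. A Mal'cev clone on a finite set is contained in at most countably many clones~\cite{AMM}. The number is infinite for the polynomial clones of the groups of order $p^2$~\cite{Bulatov}. It is finite for those of groups of squarefree order, as conjectured by Idziak~\cite{Idziak} and proved by Mayr~\cite{Mayr}. Theorem~\ref{thm-ext} gives a necessary and sufficient condition for every Mal'cev clone with constants.

\section{Preliminaries}

All functions have positive arity. An equivalence relation $\theta$ on $A$ is applied to tuples coordinatewise, and a function on $A^n$ is \emph{$\theta$-invariant} if it is constant on the $\theta$-blocks of $A^n$. The equality relation is denoted by $0$, and a constant tuple $(a,\dots,a)$ by $\bar a$.

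A \emph{term map} $A^n\to A^m$ of an algebra $\al A$ is an $m$-tuple of $n$-ary term operations; \emph{polynomial maps} are defined similarly. We say that $\al A$ \emph{has constants} if all constant operations are term operations. A term map $A^n\to A^n$ $(n\ge2)$ is \emph{singular} if it is a composition of term maps $A^n\to A^{n-1}\to A^n$. Compositions and direct products of term maps of powers of $A$ to themselves are singular as soon as one factor is.

A \emph{clonoid} from $\al A$ to $\al B$ is a set $C$ of functions $A^n\to B$ $(n\ge1)$ such that each $n$-ary part $C^{(n)}$ is a subuniverse of $\al B^{A^n}$, and $f\circ h\in C$ for all $f\in C$ and all term maps $h$ of $\al A$ into the domain of $f$. The lattice of these clonoids is denoted by $\LL(\al A,\al B)$. The clonoid generated by a nonempty set $F$ consists of the functions $t(f_1\circ h_1,\dots,f_r\circ h_r)$ with $t$ a term of $\al B$, $f_i\in F$, and $h_i$ term maps.

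\begin{theorem}[{\cite[Chapters 2, 4, 5]{HM}}]
Let $\mu$ be a minimal congruence of a finite algebra $\al A$. There are an idempotent unary polynomial $e$ and a $\mu$-block $Z$ such that $N=e(A)\cap Z$ is a $\mu$-trace. It has at least two elements, and the algebra $\al N$ induced on it by the polynomials preserving $N$ satisfies one of the following:
\begin{enumerate}[\indent\rm(i)]
\item its operations are essentially at most unary (type $\mathbf 1$);
\item it is polynomially equivalent to a vector space (type $\mathbf 2$);
\item it has two elements and a semilattice operation (types $\mathbf 3$, $\mathbf 4$, $\mathbf 5$).
\end{enumerate}
The type, and in case {\rm(ii)} the characteristic, depend only on $\mu$.
\end{theorem}

The type, characteristic and trace algebras of a prime quotient $\alpha\prec\beta$ are those of $\beta/\alpha$ in $\al A/\alpha$. This completes the definition of $\chi(\al A)$. For a module, $\chi(\al A)$ consists of the prime divisors of $|A|$; for a lattice or semilattice it is empty; for a set with at least two elements it contains $0$ and all primes.

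A term $t(x_1,\dots,x_r)$ is a \emph{cube term} of an algebra or variety if for each $i$ an identity $t(z_1,\dots,z_r)\approx y$ holds with $z_1,\dots,z_r\in\{x,y\}$ and $z_i=x$. Mal'cev terms and near unanimity terms are examples.

\begin{theorem}[\cite{BIMMVW,KS}]
\label{thm-par}
An algebra with a cube term generates a congruence modular variety. For some $k\ge2$ it has a \emph{$k$-parallelogram term} $P(x_1,x_2,x_3,w_1,\dots,w_k)$, which satisfies
\[
P(x,x,y,z,y,\dots,y)\approx y,\qquad P(y,x,x,y,\dots,y,z,y,\dots,y)\approx y.
\]
Here $z$ replaces $w_1$ in the first identity, and any one of $w_2,\dots,w_k$ in the second.
\end{theorem}

We use the basic properties of the modular commutator~\cite{FM}, together with the following facts.

\begin{theorem}[{\cite[Chapter 5]{FM}, \cite[Chapters 5, 8]{HM}}]
\label{thm-comm}
A congruence modular variety has a term $d$ satisfying $d(x,x,y)\approx y$ such that the following hold in its members. If there is a Mal'cev term, it can be taken for $d$.
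\begin{enumerate}[\indent\rm(i)]
\item Each block of an abelian congruence is an abelian group, with arbitrarily chosen zero, in which $d(x,y,z)=x-y+z$. Polynomials are affine on products of blocks.
\item If $\beta\le\nu$, $[\nu,\beta]=0$ and $\vect a\,\beta\,\vect b\,\nu\,\vect c$, then every polynomial $t$ satisfies $t(d(\vect a,\vect b,\vect c))=d(t(\vect a),t(\vect b),t(\vect c))$.
\item In a finite member, type $\mathbf 1$ does not occur, and a minimal congruence is abelian if and only if it has type $\mathbf 2$. Its blocks are then elementary abelian $p$-groups, where $p$ is its characteristic.
\end{enumerate}
\end{theorem}

\section{A necessary condition}

In this section we show that finiteness forces coprimality, whatever the target. As in \cite[Section~3]{LS}, the tools are restriction to subsets and counting.

\begin{theorem}
\label{thm-nec}
Let $\al A$ be a finite algebra. If $\al B$ is a finite algebra not coprime to $\al A$, or a one-dimensional vector space over a field whose characteristic lies in $\chi(\al A)$, then $\LL(\al A,\al B)$ contains an infinite chain.
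\end{theorem}

\begin{lemma}
\label{lm-local}
Let $\al N$ be a trace algebra of a prime quotient of a subalgebra of a finite algebra $\al A$. For every algebra $\al B$ there are order embeddings $\LL(\al N,\al B)\to\LL(\al A,\al B)$ and $\LL(\al B,\al N)\to\LL(\al B,\al A)$.
\end{lemma}

\begin{proof}
Such embeddings exist for subalgebras and quotients in place of $\al N$. On the source side, take all extensions of the members of a clonoid, or compose them with the quotient map. On the target side, take the clonoid itself, or all lifts of its members. Adding constants to either algebra only discards clonoids. So we may assume that $\al A$ has constants and that $N=e(A)\cap Z$ is a trace of a minimal congruence $\mu$. For every term map $h\colon A^m\to A^n$, the set $e(h(N^m))$ lies in one $\mu$-block of $e(A)^n$. Hence
\begin{equation}
\label{eq-trace}
e(h(N^m))\text{ is contained in $N^n$ or is disjoint from $N^n$.}
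\end{equation}

For $C\in\LL(\al N,\al B)$, let $C'$ consist of all $f$ such that $(f\circ h)|_N\in C$ for every term map $h$ of $\al A$. This is a clonoid, and its members restrict to members of $C$. Conversely, let $g\in C^{(n)}$ and let $b$ be a value of $g$. Put $f(\vect x)=g(e(\vect x))$ if $e(\vect x)\in N^n$, and $f(\vect x)=b$ otherwise. By \eqref{eq-trace}, each $(f\circ h)|_N$ is a minor of $g$ relative to $\al N$, possibly the constant $b$. So $f\in C'$ and $f|_N=g$. Thus $C$ is recovered from $C'$ by restriction.

For $C\in\LL(\al B,\al N)$, let $C'$ be the clonoid with target $\al A$ generated by $C$. Suppose that $f=t(f_1,\dots,f_r)$, with $f_i\in C$, has its values in $N$. By \eqref{eq-trace}, $e\circ t$ preserves $N$, so $f=e\circ f\in C$. Thus $C$ is the set of $N$-valued members of $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
By Lemma~\ref{lm-local} we may replace $\al A$ by a trace algebra $\al N$ and, in the first case, $\al B$ by a trace algebra as well. Call the resulting target $\al M$. Each of $\al N,\al M$ is essentially unary or a vector space, possibly with constants, and if both are vector spaces, they have the same characteristic $p$. Define clonoids $C_1\subseteq C_2\subseteq\cdots$ as follows.
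\begin{itemize}
\item If $\al M$ is essentially unary, $C_j$ consists of all $g\circ h$ with $g\colon N^j\to M$ and $h$ a term map of $\al N$.
\item If $\al M$ is a vector space and $\al N$ is essentially unary, $C_j$ consists of the sums of functions that each depend on at most $j$ variables.
\item If both are vector spaces, identify $N$ with $\Fp^s$, and let $C_j$ consist of the polynomial functions of degree at most $j$ with coefficients in $M$.
\end{itemize}
Fix $j$. In the first case $|C_j^{(n)}|\le2^{O(n)}$, since $\al N$ has at most $2^{O(n)}$ term operations of arity $n$. In the other cases $\dim C_j^{(n)}=O(n^j)$. So no $C_j$ contains all functions, whereas their union does.
\end{proof}

\section{Linear combinations of minors}
\label{sec-linear}

In this section we prove the main result. Let $\al A$ be a finite algebra and $K$ a field. Write $K[X]$ for the vector space with basis $\{[x]:x\in X\}$. We extend maps between sets linearly, and identify $K[A^n]\otimes K[A^m]$ with $K[A^{n+m}]$.

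A \emph{submodule of $K[\al A]$} is a sequence $U=(U_n)_{n\ge1}$ of subspaces $U_n\subseteq K[A^n]$ such that $hU_n\subseteq U_m$ for all term maps $h\colon A^n\to A^m$. Taking annihilators is an order-reversing bijection between the submodules and $\LL(\al A,K)$. Let $I_n$ be the span of the singular term maps in the algebra of linear operators on $K[A^n]$. The set $1+I_n$ is closed under composition.

\begin{theorem}
\label{thm-linear}
The following conditions are equivalent:
\begin{enumerate}[\indent\rm(a)]
\item $\chr K\notin\chi(\al A)$;
\item $1\in I_n$ for some $n\ge2$;
\item the lattice of submodules of $K[\al A]$, equivalently $\LL(\al A,K)$, has finite length.
\end{enumerate}
If they hold, then $1\in I_n$ for all $n>2c|A|$, where $c$ is the largest number of maximal chains in the congruence lattice of a subalgebra of $\al A$.
\end{theorem}

Conditions of the form (b) were used by Wiltshire-Gordon~\cite{WG} and, under the name of uniform generation, in~\cite{MW,FKR}. To establish it we multiply submodules as if they were ideals of a commutative ring.

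\emph{Until the proof of Theorem~\ref{thm-linear}, assume that $\al A$ has constants.} For submodules $U,V$, let $UV$ be the submodule generated by all $u\otimes v$ with $u$ in $U$ and $v$ in $V$. Since $hu\otimes h'v=(h\times h')(u\otimes v)$, it suffices to let $u$ and $v$ run over generating sets. Hence the product is associative. It is commutative, because permutations of coordinates are term maps. Also $UV\subseteq U\cap V$, because $u\mapsto u\otimes[\vect a]$ is induced by a term map.

For $\theta\in\Con\al A$, let $W_\theta$ be the kernel of $K[\al A]\to K[\al A/\theta]$. It is spanned by the vectors $[\vect a]-[\vect b]$ with $\vect a\,\theta\,\vect b$. For any submodule $U$, the relation $\{(a,b):[a]-[b]\in U_1\}$ is a congruence $\theta$, and changing one coordinate at a time shows that $W_\theta\subseteq U$. Consequently,
\begin{equation}
\label{eq-principal}
[\vect a]-[\vect b]\text{ generates $W_\theta$, where $\theta$ is generated by the pairs $(a_i,b_i)$.}
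\end{equation}
Call a prime quotient \emph{good} if it has type $\mathbf 3$, $\mathbf 4$ or $\mathbf 5$, or has type $\mathbf 2$ and characteristic different from $\chr K$. A minimal congruence $\mu$ is good if $0\prec\mu$ is.

\begin{lemma}
\label{lm-idem}
If $\mu$ is a good minimal congruence, then $W_\mu W_\mu=W_\mu$.
\end{lemma}

\begin{proof}
Let $N$ be a trace. By \eqref{eq-principal} it suffices to find distinct $a,b\in N$ with $[a]-[b]$ in $W_\mu W_\mu$. If $N=\{0,1\}$ has a polynomial meet operation, this operation sends $([1]-[0])\otimes([1]-[0])$ to $[1]-[0]$. If $N$ is a vector space and $0\ne a\in N$, its addition sends $\sum_{b\in N}([a]-[0])\otimes([0]-[b])$ to
\[
\sum_{b\in N}\bigl([a]-[0]-[a+b]+[b]\bigr)=|N|\,([a]-[0]),
\]
and $|N|\ne0$ in $K$.
\end{proof}

\begin{lemma}
\label{lm-least}
Suppose that $|A|>1$ and that all minimal congruences $\mu_1,\dots,\mu_s$ of $\al A$ are good. Then $D=W_{\mu_1}\cdots W_{\mu_s}$ is the least nonzero submodule of $K[\al A]$. For each $n>s$, some member of $1+I_n$ annihilates $D_n$.
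\end{lemma}

\begin{proof}
A tensor product of nonzero vectors is nonzero, so $D_s\ne0$. By Lemma~\ref{lm-idem}, $DD=D$. Moreover, $D\subseteq W_\theta$ for all $\theta\ne0$.

Let a submodule $U$ contain $w=\sum_{i=0}^rc_i[\vect a_i]$, where the $\vect a_i$ are distinct and $c_0\ne0$. If $r=0$, the constant maps give $U=K[\al A]$. Otherwise consider the linear map
\[
[\vect x]\mapsto([\vect x]-[\vect a_1])\otimes\dots\otimes([\vect x]-[\vect a_r]).
\]
Expanding the product shows that it is a signed sum of $2^r$ term maps. It sends $w$ to $c_0\bigotimes_{i=1}^r([\vect a_0]-[\vect a_i])$. By \eqref{eq-principal} there are therefore nonzero congruences $\theta_i$ with
\[
U\supseteq W_{\theta_1}\cdots W_{\theta_r}\supseteq D^r=D.
\]

Now let $n>s$, and let $R$ be the algebra of operators on $D_n$ spanned by the term maps $A^n\to A^n$. Every nonzero vector in $D_n$ generates $D$, so $D_n$ is a faithful simple $R$-module. By Wedderburn's theorem, $R$ is a simple ring. The image of $I_n$ in $R$ is an ideal. It is nonzero, because $A^s$ is a retract of $A^n$ by term maps, and the corresponding singular idempotent fixes a copy of $D_s$. Hence some $v\in I_n$ acts as the identity on $D_n$, and $1-v$ annihilates $D_n$.
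\end{proof}

\begin{lemma}
\label{lm-const}
If all prime quotients of $\al A$ are good and $\Con\al A$ has $c$ maximal chains, then $1\in I_n$ for all $n\ge2c$.
\end{lemma}

\begin{proof}
By tensoring with identity maps, it suffices to treat $n=2c$. We use induction on $|A|$. If $|A|=1$, the identity of $A^2$ is singular. Otherwise use the notation of Lemma~\ref{lm-least}, and let $n_i$ be twice the number of maximal chains in $\Con(\al A/\mu_i)$. Then $n=n_1+\dots+n_s>s$.

Singular maps of $\al A/\mu_i$ lift to singular maps of $\al A$. So the induction hypothesis gives $u_i\in1+I_{n_i}$ whose image lies in $W_{\mu_i}$. The operator $u_1\otimes\dots\otimes u_s$ belongs to $1+I_n$, and its image lies in $D_n$. Following it by the operator from Lemma~\ref{lm-least} gives $0\in1+I_n$.
\end{proof}

We now drop the assumption that $\al A$ has constants.

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
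(a)$\Rightarrow$(b). Put $m=2c$, $l=|A|$ and $n=1+lm$; larger $n$ are again handled by tensoring. Write $\vect x\in A^n$ as $(\vect x_0,\dots,\vect x_l)$ with $\vect x_0\in A$ and $\vect x_1,\dots,\vect x_l\in A^m$. Let $\vect x_{<j}=(\vect x_0,\dots,\vect x_{j-1})$, and let $\langle\vect y\rangle$ be the subalgebra generated by the coordinates of $\vect y$. For $1\le j\le l$ put
\[
V_{j,\vect y}=\operatorname{span}\{[\vect x]:\vect x_{<j}=\vect y,\ \vect x_j\in\langle\vect y\rangle^m\},\qquad V_j=\sum_{\vect y}V_{j,\vect y}.
\]
The chain $\langle\vect x_{<1}\rangle\subseteq\dots\subseteq\langle\vect x_{<l+1}\rangle$ cannot be strictly increasing. Hence $K[A^n]=V_1+\dots+V_l$.

Fix $j$ and $\vect y$, and apply Lemma~\ref{lm-const} to $\al S=\langle\vect y\rangle$ with its constants added. These constants are values of terms at $\vect y$. So there are term maps $q_i,r_i$ of $\al A$, with $q_i$ taking values in $A^{m-1}$, such that
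\[
[\vect z]=\sum_i c_i\,[r_i(\vect y,q_i(\vect y,\vect z))]\qquad\text{for all }\vect z\in S^m.
\]
Let $h_i\colon A^n\to A^n$ replace $\vect x_j$ by $r_i(\vect x_{<j},q_i(\vect x_{<j},\vect x_j))$ and keep the other coordinates. It is singular. The operator $u_{j,\vect y}=1-\sum c_ih_i$ annihilates $V_{j,\vect y}$. It preserves every $V_{j,\vect y'}$, and every $V_{j'}$ with $j'<j$. Thus the product $u_j$ of all the $u_{j,\vect y}$, in any order, annihilates $V_j$ and preserves $V_1,\dots,V_{j-1}$. It follows that $u_1u_2\cdots u_l=0$, and this operator lies in $1+I_n$.

(b)$\Rightarrow$(c). We have $1\in I_{n'}$ for all $n'\ge n$. So for every submodule $U$ and every such $n'$, the space $U_{n'}$ is spanned by images of $U_{n'-1}$. For $n'<n$, the space $U_{n'}$ is a retract of $U_{n-1}$. Thus $U$ is generated by $U_{n-1}$, and chains of submodules have length at most $|A|^{n-1}$.

(c)$\Rightarrow$(a) follows from Theorem~\ref{thm-nec}.
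\end{proof}

\section{Targets with a cube term}

Our aim in this section is to pass from fields to finite targets. Condition (c) below is uniform generation in the sense of~\cite{MW,FKR}, so the theorem also determines all pairs of finite algebras with this property.

\begin{theorem}
\label{thm-cube}
For finite algebras $\al A$ and $\al B$ with $|A|\ge2$, the following are equivalent:
\begin{enumerate}[\indent\rm(a)]
\item $\al B$ has a cube term, and $\al A$ and $\al B$ are coprime;
\item $\al B$ has a cube term, and $\LL(\al A,\al B)$ is finite;
\item for some $n$ there are singular term maps $h_1,\dots,h_r\colon A^n\to A^n$ and a term $t$ of $\al B$ such that $f=t(f\circ h_1,\dots,f\circ h_r)$ for all $f\colon A^n\to B$.
\end{enumerate}
\end{theorem}

We will approximate $f$ one prime quotient at a time. The first lemma handles nonabelian quotients. It is a variant of the analysis of critical relations by Kearnes and Szendrei~\cite{KS}, and the use of $P$ in its proof is theirs.

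\begin{lemma}
\label{lm-nonab}
Let $\al R$ be a subdirect product of finitely many finite algebras $\al B_x$ $(x\in X)$ in a variety with a $k$-parallelogram term. Let $f\in\prod B_x$ agree with some member of $R$ on each set of at most $k$ coordinates. Suppose that $g\in R$ agrees with $f$ outside one coordinate $z$, and that $(f(z),g(z))$ lies in a nonabelian minimal congruence $\mu$ of $\al B_z$. Then $f\in R$.
\end{lemma}

\begin{proof}
Take a counterexample with $|X|$ minimal, and enlarge $R$ to a maximal subuniverse omitting $f$. Then $|X|>k$. By minimality, for each $y\ne z$ some $g_y\in R$ agrees with $f$ outside $y$. Let $\eta_x\in\Con\al R$ be the kernel of the projection to $x$, and let $\eta=\bigcap_{y\ne z}\eta_y$.

We first show that $\eta_z$ and $\eta$ permute. Write the coordinate $z$ first, and suppose that $(a,\vect v),(a,\vect u),(b,\vect u)\in R$ but $(b,\vect v)\notin R$. By maximality, a unary polynomial with parameters in $R$ sends $(b,\vect v)$ to $f$. Applying it to all four tuples, we may assume that $(b,\vect v)=f$. For distinct $y_2,\dots,y_k\ne z$, Theorem~\ref{thm-par} gives the contradiction
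\[
f=P\bigl((a,\vect v),(a,\vect u),(b,\vect u),g,g_{y_2},\dots,g_{y_k}\bigr)\in R.
\]

Let $\hat\mu\succ\eta_z$ be the preimage of $\mu$ in $\al R$. If congruences $\gamma,\gamma'\le\hat\mu$ are not below $\eta_z$, then neither is $\gamma\cap\gamma'$, because $\mu$ is nonabelian and
\[
[\hat\mu,\hat\mu]=[\gamma\vee\eta_z,\gamma'\vee\eta_z]\le(\gamma\cap\gamma')\vee\eta_z.
\]
For $y\ne z$, choose $r\in R$ agreeing with $f$ at $y$ and $z$. The pair $(r,g)$ shows that $\eta_y\cap\hat\mu\not\le\eta_z$. Therefore $\eta\cap\hat\mu\not\le\eta_z$, and so $\hat\mu\le\eta_z\vee\eta=\eta_z\circ\eta$. For any of the chosen $r$ there is thus $s\in R$ with $r\,\eta_z\,s\,\eta\,g$. But then $s=f$.
\end{proof}

\begin{proposition}
\label{prop-lift}
Let $\al B$ be a finite algebra with a $k$-parallelogram term, $X$ a finite set, and $R\subseteq S$ subuniverses of $\al B^X$. Then $R=S$, provided that
\begin{enumerate}[\indent\rm(i)]
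\item $R$ and $S$ have the same projection to each set of at most $k$ coordinates, and
\item for each $p\in\chi(\al B)$ there are maps $h_1,\dots,h_r\colon X\to X$ such that $S\circ h_i\subseteq R$ for all $i$, and $\sum_i[h_ix]=[x]$ in $\Fp[X]$ for all $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $f\in S$, and let $\al B_x$ be the common projection of $R$ and $S$ to $x$. Call a family of congruences $\theta_x\in\Con\al B_x$ \emph{admissible} if $\theta_y\subseteq\theta_x$ whenever $B_y\subseteq B_x$, and some $g\in R$ satisfies $g(x)\,\theta_x\,f(x)$ for all $x$. The family of full relations is admissible. Choose a minimal admissible family, with witness $g$. If all $\theta_x$ are $0$, then $f\in R$.

Otherwise let $\al E$ be minimal among the $\al B_x$ with $\theta_x\ne0$, and let $Y=\{x:B_x=E\}$. The $\theta_x$ with $x\in Y$ have a common value $\beta$. Choose $\alpha\prec\beta$ in $\Con\al E$, and replace $\beta$ by $\alpha$ at all $x\in Y$. By the choice of $\al E$, the new family satisfies the inclusions required for admissibility. We obtain a contradiction by finding a witness for it.

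If $\beta/\alpha$ is nonabelian, make the replacement at one coordinate $z\in Y$ at a time. After each replacement, Lemma~\ref{lm-nonab}, applied to the images of $R$ and $f$ modulo the current family, provides a new witness.

If $\beta/\alpha$ is abelian of characteristic $p$, take the maps $h_i$ from (ii), and define members of $R$ by
\[
g_0=g,\qquad g_i=d\bigl(d(f\circ h_i,\,g\circ h_i,\,g),\,g,\,g_{i-1}\bigr)\quad(1\le i\le r).
\]
Since $S\circ h_i\subseteq R$, we have $B_{h_ix}\subseteq B_x$, and hence $(f(h_ix),g(h_ix))\in\theta_{h_ix}\subseteq\theta_x$. So $g_r(x)\,\theta_x\,g(x)$ for all $x\in X$. Now let $x\in Y$, and compute in the block of $\beta/\alpha$ with zero $g(x)/\alpha$. For every $y$ with $B_y\subseteq E$, the element $\varphi(y)=d(f(y),g(y),g(x))/\alpha$ lies in this block. As the block is an $\Fp$-space, (ii) yields
\[
g_r(x)/\alpha=\sum_i\varphi(h_ix)=\varphi(x)=f(x)/\alpha.
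\]
Thus $g_r$ is the required witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cube}]
(a)$\Rightarrow$(c). Let $\al B$ have a $k$-parallelogram term. Take $n$ larger than $|A|^k$ and than the bound in Theorem~\ref{thm-linear}. Let the semigroup $H$ of singular term maps of $A^n$ act on the second factor of $X=B^{A^n}\times A^n$, and define $F\in B^X$ by $F(f,\vect x)=f(\vect x)$. Let $R$ be the subuniverse generated by $F\circ H$, and $S$ the one generated by $R\cup\{F\}$. Then $S\circ H\subseteq R$.

For any $k$ tuples in $A^n$ there are $i\ne j$ such that $x_i=x_j$ in each of them. The singular map that overwrites $x_j$ by $x_i$ fixes these tuples. This gives condition (i) of Proposition~\ref{prop-lift}. Condition (ii) holds by Theorem~\ref{thm-linear}, if coefficients are represented by repetitions. Hence $F\in R$, which is (c).

(c)$\Rightarrow$(b). Apply the formula in (c) to the first $n$ variables of a function of arity $n'\ge n$. It shows that the function lies in the clonoid generated by its minors of arity $n'-1$. So every clonoid is generated by its $(n-1)$-ary part, and $\LL(\al A,\al B)$ is finite.

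No $h_i$ is injective, so for each $i$ there is $\vect x$ with $h_i(\vect x)\ne\vect x$. For arbitrary $a,b\in B$, let $f$ have value $b$ at $\vect x$ and $a$ elsewhere. Evaluating (c) at $\vect x$ gives the $i$-th identity required for $t$ to be a cube term.

(b)$\Rightarrow$(a) follows from Theorem~\ref{thm-nec}.
\end{proof}

Sparks~\cite{Sparks} asked whether a Mal'cev algebra without a near unanimity term can be the target of only finitely many clonoids from a nontrivial set. It cannot.

\begin{corollary}
\label{cor-nu}
Let $A$ be a finite set with $|A|\ge2$, and $\al B$ a finite algebra with a cube term. If $\LL(A,\al B)$ is finite, then $\al B$ has a near unanimity term.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-nec}, $\chi(\al B)=\emptyset$. Let $X\subseteq B^{k+1}$ consist of the tuples in which at least $k$ coordinates are equal, with $k$ as in Theorem~\ref{thm-par}. The function on $X$ that returns the majority value agrees with a projection on any $k$ points. By Proposition~\ref{prop-lift}, it is the restriction of a term operation.
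\end{proof}

\section{Varieties}

In this section we state the consequences for varieties. Let $\chi(\cl V)$ be the union of the sets $\chi(\al A)$ over the finite members of a variety $\cl V$.

The \emph{algebraic theory} of $\cl V$ is the category whose objects are the positive integers and whose morphisms $n\to m$ are the $m$-tuples of $n$-ary terms, modulo the identities of $\cl V$. A \emph{representation} over $K$ is a functor from this category to $K$-vector spaces. It is \emph{finitely generated} if it is a quotient of a finite direct sum of functors $K[\operatorname{Hom}(m,-)]$. Following~\cite{WG}, the theory has \emph{dimension zero} over $K$ if all finitely generated representations have finite length.

\begin{theorem}
\label{thm-taylor}
The algebraic theory of a variety $\cl V$ has dimension zero over a field $K$ if and only if $\cl V$ is locally finite and $\chr K\notin\chi(\cl V)$. In particular, it has dimension zero
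\begin{enumerate}[\indent\rm(1)]
\item over $\mathbb Q$ if and only if $\cl V$ is locally finite and has a Taylor term;
\item over all fields if and only if $\cl V$ is locally finite and congruence meet-semidistributive.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $K[\operatorname{Hom}(m,-)]$ is $K[\al F_m]$, where $\al F_m$ is the free algebra of rank $m$ in $\cl V$. So sufficiency follows from Theorem~\ref{thm-linear}.

Conversely, assume dimension zero. Each left ideal of the monoid algebra $K[\operatorname{Hom}(m,m)]$ is the value at $m$ of the subfunctor it generates. Hence this algebra is Artinian. By Zelmanov's theorem~\cite{Zelmanov}, a semigroup with an Artinian semigroup algebra is finite, so $\cl V$ is locally finite. For finite $\al A\in\cl V$, the functor $K[\al A]$ is a quotient of some $K[\al F_m]$. Theorem~\ref{thm-linear} gives $\chr K\notin\chi(\al A)$.

Finally, a locally finite variety omits type $\mathbf 1$ if and only if it has a Taylor term, that is, satisfies a nontrivial idempotent Mal'cev condition. It omits types $\mathbf 1$ and $\mathbf 2$ if and only if it is congruence meet-semidistributive \cite[Theorems 9.6 and 9.10]{HM}.
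\end{proof}

\begin{theorem}
\label{thm-tri}
Let $\cl V,\cl W$ be nontrivial locally finite varieties, and let $\al A\in\cl V$ and $\al B\in\cl W$ range over their finite members.
\begin{enumerate}[\indent\rm(1)]
\item If $\cl W$ has a cube term and $\chi(\cl V)\cap\chi(\cl W)=\emptyset$, then every $\LL(\al A,\al B)$ is finite.
\item If $\cl W$ has a cube term and $\chi(\cl V)\cap\chi(\cl W)\ne\emptyset$, then every $\LL(\al A,\al B)$ is countable, and some are infinite.
\item If $\cl W$ has no cube term, then some $\LL(\al A,\al B)$ has cardinality $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Theorem~\ref{thm-cube}. Statement (2) follows from Theorem~\ref{thm-nec} and the fact that there are at most countably many clonoids from a finite set to a finite algebra with a cube term~\cite{AM,Sparks}.

For (3), let $\al B$ be free in $\cl W$ on $x,y$, and let $\al A=\al E^2$ for a nontrivial finite $\al E\in\cl V$. Identify $A^n$ with $E^n\times E^n$, so that term maps act in the same way on both factors. For each prime $p$, choose a directed cycle $G_p$ of length $p$ with vertices in some $E^n$. Let $f_p\colon A^n\to B$ have value $y$ on the edges of $G_p$ and $x$ elsewhere.

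Suppose that $f_p=t(f_{q_1}\circ h_1,\dots,f_{q_r}\circ h_r)$. If each $h_i$ sent some edge of $G_p$ to a nonedge of $G_{q_i}$, evaluation at these edges would show that $t$ is a cube term of $\cl W$. So some $h_i$ gives a homomorphism $G_p\to G_{q_i}$, which forces $p=q_i$. Hence different nonempty sets of functions $f_p$ generate different clonoids. As there are only countably many finitary functions from $A$ to $B$, (3) follows.
\end{proof}

Statement (3) has no analogue for a fixed pair, even if the source is a bare set. The next example shows that finiteness of $\LL(A,\al B)$ does not force a near unanimity term, and that the absence of a cube term does not force continuum many clonoids. Both points were left open in~\cite{Sparks}.

\begin{example}
\label{ex}
Let $A$ be a finite set, and let $B$ be the disjoint union of $2^{|A|}$ two-element sets $B_i$. Consider the operations on $B$ that preserve every $B_i$, and either are constant on some $B_i$ or act as the same projection on all $B_i$. They form a clone, and the resulting algebra $\al B$ has no cube term, since its idempotent operations are projections on $B_1$.

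Let $C\in\LL(A,\al B)$ be nonempty. The set $\{f(\vect x):f\in C^{(n)}\}$ depends only on the set of coordinates of $\vect x$. So there is an $i$ such that none of these sets lies in $B_i$. Fix a majority operation $m$ on $B$ that preserves all subsets, and list $C^{(n)}$ as $g_1,\dots,g_r$. Let $t(x,y,z,w_1,\dots,w_r)$ be a fixed element of $B_i$ on $B_i^{r+3}$, and $m(x,y,z)$ elsewhere. Then $t$ is an operation of $\al B$, and $t(f,f',f'',g_1,\dots,g_r)=m(f,f',f'')$ for $f,f',f''\in C^{(n)}$. Hence $\LL(A,\al B)\subseteq\LL(A,(B;m))$, which is finite.
\end{example}

\section{Mal'cev clones with finitely many extensions}

In this section we determine which Mal'cev clones with constants generate a finite filter in the lattice of clones.

\begin{theorem}
\label{thm-ext}
Let $\cl C$ be a clone on a finite set $A$ that contains the constants and a Mal'cev operation $d$, and let $\al A=(A;\cl C)$. Only finitely many clones contain $\cl C$ if and only if the following condition holds.
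\begin{enumerate}
\item[\rm(F)] Whenever $\alpha\prec\beta\le\theta\prec\eta$ in $\Con\al A$, the two prime quotients are abelian of the same characteristic, and $[\eta,\beta]\le\alpha$, every $\theta$-invariant operation on $A$ with range in one $\beta$-block agrees modulo $\alpha$ with a member of $\cl C$.
\end{enumerate}
\end{theorem}

For a group of squarefree order, (F) is vacuous, so we recover Mayr's theorem~\cite{Mayr}. It is also vacuous for every quasigroup of squarefree order, and for the symmetric group $S_4$. We compare operations through their differences in an abelian block, an idea underlying Mayr's difference clonoid (see~\cite{FKR}). Since characteristics may now repeat, we need a refinement of Lemma~\ref{lm-const}.

\begin{lemma}
\label{lm-rel}
Let $\al G$ be a finite algebra with constants and a Mal'cev term $d$, and use the notation of Section~\ref{sec-linear} for $\al G$ and $K=\Fp$. Let $\Theta$ be the set of congruences $\theta$ that have a cover $\eta$ with $\eta/\theta$ abelian of characteristic $p$. Put $U=\bigcap_{\theta\in\Theta}W_\theta$, where $U=K[\al G]$ if $\Theta=\emptyset$. If $n>|\Con\al G|$, then some member of $1+I_n$ annihilates $U_n$.
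\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{eq-meet}
V\cap W_\mu=VW_\mu\quad\text{for every submodule $V$ and good minimal congruence $\mu$.}
\end{equation}
Call a unary polynomial $t(x,\vect c')$ a \emph{twin} if $t(x,\vect c)$ is the identity for some $\vect c\,\mu\,\vect c'$. Twins are closed under composition. If $w\in V_n$ and $\tau_1,\dots,\tau_n$ are twins, then $w-(\tau_1\times\dots\times\tau_n)w$ is an image of some $w\otimes([\vect c]-[\vect c'])$ under a term map, so it lies in $VW_\mu$. It therefore suffices to find a linear combination $e$ of twins, with coefficient sum $1$, such that $e[a]=e[b]$ whenever $a\,\mu\,b$. Indeed, every $w$ of degree $n$ in $V\cap W_\mu$ then satisfies $w=w-e^{\otimes n}w\in(VW_\mu)_n$.

Suppose that $\mu$ is abelian, of characteristic $q\ne p$. By Theorem~\ref{thm-comm}(i), the twins $x\mapsto d(a,b,x)$ with $a\,\mu\,b$ act as translations on each $\mu$-block. They generate a $q$-group that is transitive on each block, and we let $e$ be its average.

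Suppose that $\mu$ is nonabelian. In a Mal'cev algebra, the congruence generated by a pair consists of its images under unary polynomials. So any distinct $a,b$ with $a\,\mu\,b$ can be mapped onto a trace and back. Hence some polynomial $\wedge$ is the meet of the chain $a<b$. The polynomial $d(x,x\wedge b,x\wedge a)$ is a twin, and it sends both $a$ and $b$ to $a$. Thus a twin $e$ with range of least size is constant on each $\mu$-block. This proves \eqref{eq-meet}.

We prove the lemma by induction on $|G|$. It is trivial if $|G|=1$ or $0\in\Theta$. Otherwise all minimal congruences $\mu_1,\dots,\mu_s$ are good. The image of $U$ in $K[\al G/\mu_i]$ lies in the corresponding intersection for $\al G/\mu_i$. So by induction some $u_i\in1+I_n$ maps $U_n$ into $W_{\mu_i}$. These operators preserve all submodules, so $u_1\cdots u_s$ maps $U_n$ into $\bigcap_iW_{\mu_i}$. By \eqref{eq-meet} this intersection equals $W_{\mu_1}\cdots W_{\mu_s}$, and Lemma~\ref{lm-least} finishes the proof.
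\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ext}]
\emph{Necessity.} Let $\alpha,\beta,\theta,\eta$ be as in (F), with characteristic $p$. The clones containing the clone of $\al A/\alpha$ have distinct preimages containing $\cl C$, so we may assume that $\alpha=0$. Fix a $\beta$-block $M$ with zero $o$, and let $\Psi$ be the set of $\theta$-invariant operations with range in $M$. As only finitely many clones contain $\cl C$, there is a $j$ such that $\Psi$ lies in the clone generated by $\cl C\cup\Psi^{(j)}$. Every member of this clone has the form
\begin{equation}
\label{eq-form}
t\bigl(\vect z,\psi_1(h_1(\vect z)),\dots,\psi_r(h_r(\vect z))\bigr)
\end{equation}
with $t\in\cl C$, $\psi_i\in\Psi^{(j)}$, and term maps $h_i$ of $\al A$. This follows by induction on compositions: since $\beta\le\theta$, an expression \eqref{eq-form} can be replaced by $t(\vect z,\bar o)$ inside a member of $\Psi$.

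Let $\psi\in\Psi$. Choose $(a,b)\in\eta\setminus\theta$ and put $l=p|A|^j$. For $\vect y\in A^l$, let $f(\vect x,\vect y)=\psi(\vect x)$ if $\vect y\,\theta\,\bar a$, and $f(\vect x,\vect y)=o$ otherwise. Then $f\in\Psi$, so $f$ has the form \eqref{eq-form} with $\vect z=(\vect x,\vect y)$. Each $t(\vect z,-)$ maps $M^r$ into $M$. By Theorem~\ref{thm-comm}(i),(ii),
\[
f(\vect z)=t(\vect z,\bar o)+\sum_i\lambda_{i,\vect z}\bigl(\psi_i(h_i(\vect z))\bigr),
\]
where the endomorphisms $\lambda_{i,\vect z}$ of $M$ depend only on the $\eta$-block of $\vect z$.

Fix $\vect x$, and evaluate the linear extensions of both sides at $[\vect x]\otimes([a]-[b])^{\otimes l}$. The left side gives $\psi(\vect x)$, and the $\lambda_{i,\vect z}$ are constant on the support of this vector. Modulo $\theta$, the map $h_i(\vect x,-)$ is affine on $(a/\eta)^l$, with values in an elementary abelian $p$-group $Q$ of order at most $|A|^j$. So it sends $([a]-[b])^{\otimes l}$ to a product $[c_0]\prod_{s=1}^l([0]-[c_s])$ in the group algebra $\Fp[Q]$. Some factor occurs at least $p$ times, so the product is zero. Thus $\psi(\vect x)$ is a fixed signed sum of the $M$-valued polynomials $t(\vect x,\vect y,\bar o)$ with $\vect y\in\{a,b\}^l$. Hence $\psi\in\cl C$.

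\emph{Sufficiency.} Assume (F) and $|A|\ge2$, and put $n_0=|A|^{|A|}$. Let $\cl C\subseteq\cl D\subseteq\cl E$ be clones such that $\cl D$ and $\cl E$ agree in all arities up to $n_0$. We show that $\cl D=\cl E$. It will follow that every clone containing $\cl C$ is generated by $\cl C$ and its own $n_0$-ary part, so that there are finitely many.

We descend a maximal chain of congruences of $(A;\cl E)$. It suffices to show, for $\alpha\prec\beta$ in this chain, that if $\cl D$ and $\cl E$ induce the same clone on $A/\beta$, then they do so on $A/\alpha$. The hypotheses pass to quotients, with the same $n_0$, so assume that $\alpha=0$. Let $f\in\cl E^{(n)}$, and let $g\in\cl D^{(n)}$ agree with $f$ modulo $\beta$.

Suppose that $\beta$ is nonabelian in $(A;\cl E)$. Since $\cl D$ contains the binary members of $\cl E$, including a semilattice operation on a trace, $\beta$ is also a nonabelian minimal congruence of $(A;\cl D)$. Any two points of $A^n$ are fixed by a tuple of projections that involves at most $|A|^2$ variables, so $f$ agrees on them with a member of $\cl D$. A Mal'cev term gives a $2$-parallelogram term. Applying Lemma~\ref{lm-nonab} to $\cl D^{(n)}$ one coordinate at a time, as in Proposition~\ref{prop-lift}, we obtain $f\in\cl D$.

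From now on let $\beta$ be abelian in $(A;\cl E)$, of characteristic $p$, and let $\nu\ge\beta$ be its centralizer there. Fix $o\in A$, and let $M=o/\beta$, with zero $o$. Write $\cl D_o$ and $\cl E_o$ for the sets of members of $\cl D$ and $\cl E$ with range in $M$. Both are closed under addition.

\begin{quote}
\emph{Claim 1.} For each $\nu$-block $Z$ there is a binary $t_Z\in\cl D$ such that, for all $v\in M$, $t_Z(a,v)=v$ if $a\in Z$, and $t_Z(a,v)=o$ if $a\notin Z$.
\end{quote}

\emph{Proof of Claim 1.} We may assume that $M$ has an element $w\ne o$. Each binary $t\in\cl E$ with $t(x,o)=o$ for all $x$ defines a function $\lambda\colon A\to\operatorname{End}M$ by $\lambda(a)=t(a,-)$. These functions form a ring $\Lambda$. Their values form a ring $R$, and $\Lambda$ contains the constant functions $A\to R$. As $\beta$ is minimal, $M$ is a faithful simple $R$-module, so $R$ is a simple ring.

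Write $a\sim b$ if $\lambda(a)=\lambda(b)$ for all $\lambda\in\Lambda$. This is a congruence of $(A;\cl E)$, and we show that it centralizes $\beta$. Suppose that $t\in\cl E$, $\vect u\,\beta\,\vect v$, $t(a,\vect u)=t(a,\vect v)$ and $t(b,\vect u)\ne t(b,\vect v)$. By minimality of $\beta$, there is a tuple $r$ of unary members of $\cl E$ with $r(o)=\vect u$ and $r(w)=\vect v$, and a unary $q\in\cl E$ sending $t(b,\vect u),t(b,\vect v)$ to $o,w$. The operation
\[
d\bigl(q(t(x,r(y))),\,q(t(x,\vect u)),\,o\bigr)
\]
defines $\lambda\in\Lambda$ with $\lambda(a)w=o$ and $\lambda(b)w=w$. So $a\not\sim b$, as required. Thus ${\sim}\le\nu$.

For $a\in Z$ and $b\notin Z$, the ideal $\{\lambda(a):\lambda\in\Lambda,\ \lambda(b)=0\}$ of $R$ is therefore nonzero, so it contains $1$. Multiplying over all $b\notin Z$, we get $\lambda_a\in\Lambda$ that is $1$ at $a$ and $0$ outside $Z$. The function $1-\prod_{a\in Z}(1-\lambda_a)$ comes from the required $t_Z\in\cl E^{(2)}=\cl D^{(2)}$. \quad$\diamond$

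\begin{quote}
\emph{Claim 2.} $\cl E_o=\cl D_o$.
\end{quote}

\emph{Proof of Claim 2.} By Claim~1, a function that agrees on each $\nu$-block of its domain with a member of $\cl D_o$ belongs to $\cl D_o$, and likewise for $\cl E_o$. Let $\widehat{\cl D}$ be the clone of all operations that agree on each $\nu$-block with a member of $\cl D$. Then $\cl D_o$ and $\cl E_o$ are closed under $\widehat{\cl D}$-minors. Put $\al G=(A;\widehat{\cl D})/\beta$.

We show that each $\varphi\in\cl E_o$ lies in $\cl D_o$ by induction on its arity $m$. We may assume that $m>n_0$. Choose a point $\vect c$ in each $\nu$-block of $A^m$, and define on that block
\[
\varphi'(\vect x)=\sum_{i=1}^m\varphi(c_1,\dots,c_{i-1},x_i,c_{i+1},\dots,c_m).
\]
Then $\varphi'\in\cl D_o$. By Theorem~\ref{thm-comm}(ii), changing one variable within its $\beta$-block changes $\varphi$ and $\varphi'$ by the same amount. After subtracting $\varphi'$, we may thus regard $\varphi$ as a function on $G^m$.

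Take $u=1-\sum c_ih_i$ from Lemma~\ref{lm-rel}, with the $h_i$ singular. Then
\[
\varphi=\sum c_i\,(\varphi\circ h_i)+\varphi\circ u.
\]
Each $\varphi\circ h_i$ is a $\widehat{\cl D}$-minor of an $(m-1)$-ary member of $\cl E_o$, so it lies in $\cl D_o$. The linear map $\varphi\circ u$ vanishes on the intersection $U_m$ of that lemma. By linear algebra, it is a sum of maps each vanishing on one of the spaces intersected. It remains to show that every $\theta$-invariant operation with range in $M$ lies in $\cl C$, whenever $\beta\le\theta\prec\eta$ in $\Con(A;\widehat{\cl D})$ and $\eta/\theta$ is abelian of characteristic $p$.

All $\nu$-invariant operations lie in $\widehat{\cl D}$. So every congruence of $(A;\widehat{\cl D})$ other than the full relation is below $\nu$, and the quotient by $\nu$ is primal or trivial. Hence $\eta\le\nu$. In the reduct $\al A$, the congruences $\beta$ and $\eta/\theta$ are still abelian, their blocks are $p$-groups, and $[\eta,\beta]=0$.

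Moreover, $\beta$ is minimal in $\Con\al A$. Otherwise take $0\prec\beta_1\prec\beta_2\le\beta$ and $(a,b)\in\beta_2\setminus\beta_1$. Applying (F) to these two prime quotients gives $\psi\in\cl C$ with $\psi(a,a)\ne\psi(a,b)=\psi(b,a)=\psi(b,b)$, although $\beta$ is abelian. Now choose $\eta'\in\Con\al A$ with $\theta\prec\eta'\le\eta$. Condition (F) for $0\prec\beta\le\theta\prec\eta'$ is exactly the remaining assertion. \quad$\diamond$

\smallskip
Finally, let $Z=o/\nu$ and $\varphi=t_Z(g,d(f,g,o))$. Then $\varphi\in\cl E_o=\cl D_o$, so $g'=d(\varphi,o,g)$ lies in $\cl D$. At points where $g$ has its value outside $Z$ we have $g'=g$. At the other points, Theorem~\ref{thm-comm}(ii), applied to $t=d$ and the triples $(f,g,o)$, $(g,g,o)$, $(g,g,g)$, gives $g'=f$. Repeating this correction for one element $o$ of each $\nu$-block turns $g$ into $f$. Hence $f\in\cl D$.
\end{proof}

\end{document}
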